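\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def \R{\mathbb{R}}
\def \C{\mathbb{C}}
\def \RnI{\mathbb{R}^{n+1}}
\def \Om{\Omega}
\def \Omb{\overline{\Omega}}
\def \L{\mathcal{L}}
\def \nd{\partial_{\nu}}
\def \dbar{\partial_{\overline{z}}}
\def \ph{\varphi}
\def \grad{\nabla}
\def \half{\frac{1}{2}}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a Magnetic Partial Data Theorem]{A Short Proof of the Partial Data Theorem for the Magnetic Schr\"{o}dinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chung proved that a magnetic field and an electric potential are determined by the Dirichlet-Neumann map measured near the front of the boundary, for inputs supported near the back, and also with front and back exchanged. This article gives a short self-contained proof. The pseudodifferential construction in the original argument is replaced by two steps: solve the equation in $L^2$ on a slightly larger domain, and apply an energy estimate to a cutoff of the solution. No reflected waves are needed, and the domain need not be simply connected.
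\end{abstract}

\maketitle

\section{Introduction}

Fix $n \geq 2$ and a bounded domain $\Om \subset \RnI$ with smooth boundary and outward unit normal $\nu$. To a $C^2$ vector field $W$ on $\Omb$ and a function $q \in L^{\infty}(\Om)$, both possibly complex, we associate the operator
\[
\L_{W,q} = (D+W)^2 + q, \qquad D = -i\grad.
\]
Dot products are bilinear throughout. Whenever the Dirichlet-Neumann map $\Lambda_{W,q}$ appears, it is assumed that $0$ is not a Dirichlet eigenvalue of $\L_{W,q}$. This map sends $g \in H^{\half}(\partial \Om)$ to
\[
\Lambda_{W,q}\, g = (\nd + iW\cdot \nu)u|_{\partial \Om} \in H^{-\half}(\partial \Om),
\]
where $u \in H^1(\Om)$ solves $\L_{W,q}u = 0$ with trace $g$. It is unchanged when $W$ is replaced by $W + \grad \Psi$ with $e^{i\Psi} = 1$ on $\partial \Om$, so the quantities one tries to recover are $q$ and the magnetic field $dW$.

With data on the whole boundary, uniqueness goes back to Sun [Su] and Nakamura, Sun, and Uhlmann [NSuU]. To describe the partial data results, take a point $x_0$ outside the convex hull $K$ of $\Omb$, and set
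\begin{align*}
F_{\Om} &= \{x \in \partial \Om : (x-x_0)\cdot \nu(x) \leq 0\}, \\
B_{\Om} &= \{x \in \partial \Om : (x-x_0)\cdot \nu(x) \geq 0\},
\end{align*}
and $Z_{\Om} = F_{\Om} \cap B_{\Om}$. For $W = 0$, Kenig, Sj\"{o}strand, and Uhlmann [KSU], building on [BU], proved uniqueness from measurements near $F_{\Om}$ and inputs supported near $B_{\Om}$. Dos Santos Ferreira, Kenig, Sj\"{o}strand, and Uhlmann [DKSU] allowed a magnetic potential, but used all inputs. Chung [Ch] then restricted the inputs in the magnetic case as well. His two theorems are the subject of this paper.

\begin{thm}\label{main1}
For $j = 1,2$, let $W_j$ be a $C^2$ vector field on $\Omb$ and let $q_j \in L^{\infty}(\Om)$. Let $E$ be a compact subset of $F_{\Om} \setminus Z_{\Om}$, and $U$ a neighbourhood of $F_{\Om}$ in $\partial \Om$. If
\[
\Lambda_{W_1,q_1} g|_U = \Lambda_{W_2,q_2} g|_U
\]
for every $g \in H^{\half}(\partial \Om)$ supported in $\overline{\partial \Om \setminus E}$, then $dW_1 = dW_2$ and $q_1 = q_2$.
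\end{thm}

\begin{thm}\label{main2}
Theorem \ref{main1} remains true with $B_{\Om}$ in place of $F_{\Om}$.
\end{thm}

In [Ch] the domain is assumed to be simply connected. The proof below does not use this, and it allows $\partial \Om$ to be disconnected.

The difficulty is to construct complex geometrical optics solutions which vanish on $E$ and also have controlled gradients. Duality with the usual Carleman estimate gives the boundary condition, but only $L^2$ bounds. Chung obtains $H^1$ bounds from a Carleman estimate in $H^{-1}$ of a larger domain ([Ch, Theorem 1.4]). Its proof flattens the boundary, separates small and large frequencies, and conjugates by pseudodifferential-like operators adapted to each range. He then adds a reflected wave to meet the boundary condition. Bhattacharyya [Bh] carried this method over to manifolds, and the recent stability estimates of Zhao and Yuan [ZY] also rely on it. I am not aware of another proof. (The recent preprint [O] uses data on one arbitrary boundary patch, but concerns smooth metrics and connections.)

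The proof given here rests on the following observation. An $L^2$ solution of an elliptic equation is automatically $H^1$ in the interior, and also near boundary points where its Dirichlet data vanish. Regularity can only fail on the remaining part of the boundary, and we are free to move that part away from $\Omb$. So we construct an $L^2$ solution on a larger domain $G$ with $E \subset \partial G$, and restrict it to $\Om$. The remainder estimates are weaker than those in [Ch], but they suffice. The same observation gives Chung's $H^{-1}$ estimate in a few lines, although we do not need it.

The other ingredients adapt known ideas. The Carleman estimate, the phase, and the amplitudes are those of [KSU] and [DKSU], and a larger domain containing $E$ in its boundary already appears in [Ch]. From the nonmagnetic work of Kenig and Salo [KS] we take two devices: the boundary term of the Carleman estimate is used in place of a reflected wave, and both solutions in the integral identity are made to vanish on parts of the boundary. Lemma \ref{outside} is a variant of the complex analytic step in [DKSU]. It uses decay at infinity as in [ER] and [Sa], and extension by zero as in [KU]. Lemma \ref{moments} is a form of the uniqueness theorem for the divergent beam transform [HSSW], proved by differentiating a kernel and using density of polynomials, as in [IM]. None of these results is used without proof.

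Section 2 proves the $L^2$ Carleman estimate, and section 3 contains the new step. The solutions are constructed in section 4, and the two theorems are proved together in section 5.

\section{The $L^2$ Carleman Estimate}

Fix a sign $\sigma = \pm 1$. The parameter $\tau$ is real and has sign $\sigma$. The symbol $\lesssim$ denotes an inequality which holds for large $|\tau|$, with a constant independent of $\tau$ and of the functions being estimated.

Let $G$ be a smooth bounded domain with $0 \notin \overline{G}$, and let $\Gamma$ be a compact subset of $\partial G$ on which $\sigma x \cdot \nu < 0$. Write $\|\cdot\|$ for the norm of $L^2(G)$, and put
\[
X = \{ w \in C^{\infty}(\overline{G}) : w = 0 \mbox{ on } \partial G, \ \nd w = 0 \mbox{ on } \partial G \setminus \Gamma \}.
\]
The next lemma is essentially [DKSU, Proposition 2.3].

\begin{lemma}\label{Carl}
Let $L = -\Delta + Q$, where $Q$ is a first order differential operator with bounded coefficients. Let $m$ be a smooth function on $\overline{G}$ with $|m| = |x|^{\tau}$, and let $P = mLm^{-1}$. Then
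\begin{equation}\label{Carleq}
|\tau| \|w\| + |\tau|^{\half} \|\nd w\|_{L^2(\Gamma)} \lesssim \|Pw\|, \qquad w \in X.
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $m$ preserves $X$, and $\nd(mw) = m\nd w$ for $w \in X$. So it is equivalent to show that
\begin{equation}\label{weighted}
|\tau| \big\| |x|^{\tau} w \big\| + |\tau|^{\half} \big\| |x|^{\tau} \nd w \big\|_{L^2(\Gamma)} \lesssim \big\| |x|^{\tau} Lw \big\|, \qquad w \in X.
\end{equation}
Let $\ph = \log|x|$. In this proof, norms, gradients, and normals are taken in the cylinder metric $|x|^{-2}dx^2 = d\ph^2 + d\theta^2$ on $\R \times S^n$, which only changes the constants. Its Laplacian is $\Delta_c = \partial_{\ph}^2 + \Delta_{S^n}$, and $|x|^2 L = -\Delta_c + Q'$, where $Q'$ is again first order with bounded coefficients.

For $\lambda \geq 1$, set $f = \tau \ph + \half \lambda \ph^2$ and $f' = \tau + \lambda \ph$. Take $|\tau|$ so large that $f'/\tau \geq \half$ and $f'^2 \geq \lambda$ on $\overline{G}$. With $v = e^f w$,
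\[
e^f \Delta_c w = Sv - Mv, \qquad S = \Delta_c + f'^2, \quad M = 2f'\partial_{\ph} + \lambda.
\]
We have the pointwise identities
\begin{align*}
2\,\mathrm{Re}(\grad v \cdot \grad \overline{Mv}) &= 4\lambda |\partial_{\ph} v|^2 + 2\partial_{\ph}(f'|\grad v|^2), \\
-2\,\mathrm{Re}(f'^2 v \overline{Mv}) &= 4\lambda |f'v|^2 - 2\partial_{\ph}(f'^3|v|^2).
\end{align*}
On $\partial G$ we have $v = 0$, $|\grad v| = |\nd v|$, and $Mv = 2f' \nd \ph\, \nd v$. Green's formula therefore gives
\[
-2\,\mathrm{Re}(Sv,Mv) = 4\lambda \|\partial_{\ph}v\|^2 + 4\lambda\|f'v\|^2 + I, \qquad I = -2\int_{\partial G} f' \nd \ph\, |\nd v|^2.
\]
Since $\nd v$ vanishes off $\Gamma$, and $\sigma \nd \ph < 0$ on $\Gamma$, we have $I \gtrsim |\tau| \|\nd v\|^2_{L^2(\Gamma)}$. Also
\[
\lambda\|\grad v\|^2 = \lambda\|f'v\|^2 - \lambda(Sv,v) \leq 2\lambda\|f'v\|^2 + \|Sv\|^2.
\]
Hence
\[
\|e^f\Delta_c w\|^2 \geq \|Sv\|^2 + 4\lambda\|f'v\|^2 + I \geq \lambda\left( \|\grad v\|^2 + \|f'v\|^2 \right) + I.
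\]
On the other hand $\|e^fQ'w\|^2 \leq C_0(\|\grad v\|^2 + \|f'v\|^2)$, with $C_0$ independent of $\lambda$ and $\tau$. Fixing $\lambda = 2C_0+2$, we get
\[
\big\| e^f|x|^2Lw \big\|^2 \geq \tfrac{1}{2}\|e^f\Delta_c w\|^2 - \|e^fQ'w\|^2 \geq \|f'v\|^2 + \tfrac{1}{2} I.
\]
Now $e^f$ is comparable to $|x|^{\tau}$, and \eqref{weighted} follows.
\end{proof}

\section{A Larger Domain}

We first push the boundary outward, leaving $E$ in place.

\begin{lemma}\label{enlarge}
Let $N$ be a neighbourhood of $\Omb$ with $0 \notin N$, and let $E$ be a compact subset of $\partial \Om$ on which $\sigma x \cdot \nu < 0$. There are a smooth bounded domain $G$ and a function $\chi \in C^{\infty}_0(\RnI)$ such that
\[
\Om \subset G, \qquad \overline{G} \subset N, \qquad E \subset \partial G, \qquad \chi = 1 \mbox{ on } \Omb,
\]
and the outward normal $\nu_G$ of $G$ satisfies $\sigma x \cdot \nu_G < 0$ on $\Gamma := \partial G \cap \mathrm{supp}\, \chi$.
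\end{lemma}

\begin{proof}
Choose a smooth function $\beta \geq 0$ on $\partial \Om$ which is zero on $E$ and positive wherever $\sigma x \cdot \nu \geq 0$. For small $\varepsilon > 0$,
\[
G = \Om \cup \{x + s\nu(x) : x \in \partial \Om, \ 0 \leq s < \varepsilon \beta(x)\}
\]
is a smooth domain with closure in $N$. Its boundary meets $\Omb$ exactly in the zero set of $\beta$. At these points $d\beta = 0$, so $\nu_G = \nu$ and $\sigma x \cdot \nu_G < 0$. Thus the compact set $\{x \in \partial G : \sigma x \cdot \nu_G \geq 0\}$ is disjoint from $\Omb$. Take $\chi$ equal to one on $\Omb$ and zero near this set.
\end{proof}

Define $X$ as in section 2, using this $G$ and $\Gamma$, and let
\[
\|w\|_{\tau}^2 = \|\grad w\|^2 + \tau^2\|w\|^2.
\]
The next lemma is a Caccioppoli inequality for $L^2$ solutions. It yields the $H^1$ bound and the boundary condition at once.

\begin{lemma}\label{energy}
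Let $P = -\Delta + Q_{\tau}$, where $\|Q_{\tau}w\| \lesssim |\tau|\|w\|_{\tau}$ for $w \in C^{\infty}(\overline{G})$. Suppose $u, f \in L^2(G)$ satisfy
\[
\int_G u\, Pw \,dx = \int_G fw\,dx \qquad \mbox{for all } w \in X.
\]
Then $\chi u \in H^1_0(G)$, and
\[
\|\chi u\|_{\tau} \lesssim R := |\tau|\|u\| + |\tau|^{-1}\|f\|.
\]
In particular $u|_{\Om} \in H^1(\Om)$, and its trace vanishes on $E$.
\end{lemma}

\begin{proof}
Let $w \in C^{\infty}(\overline{G})$ be any function vanishing on $\partial G$. Then $\chi w \in X$, because $\chi = 0$ on $\partial G \setminus \Gamma$. The difference
\[
\chi(\tau^2 - \Delta)w - P(\chi w) = \tau^2\chi w + [\Delta,\chi]w - Q_{\tau}(\chi w)
\]
has norm $\lesssim |\tau|\|w\|_{\tau}$. Applying the hypothesis to $\chi w$, we find
\[
\left| \int_G \chi u\,(\tau^2 - \Delta)w\,dx \right| \lesssim R\|w\|_{\tau}.
\]
By the Riesz representation theorem, there is $v \in H^1_0(G)$ with $\|v\|_{\tau} \lesssim R$ such that, for all these $w$,
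\[
\int_G \chi u\,(\tau^2-\Delta)w\,dx = \int_G (\grad v \cdot \grad w + \tau^2 vw)\,dx = \int_G v\,(\tau^2-\Delta)w\,dx.
\]
The Dirichlet problem for $\tau^2 - \Delta$ is solvable in $C^{\infty}(\overline{G})$, so $(\tau^2-\Delta)w$ runs through all of $C^{\infty}(\overline{G})$. Therefore $\chi u = v$.

Finally, $u = v$ on $\Om$, and $v$ is an $H^1$ limit of functions in $C^{\infty}_0(G)$. All of these vanish on $E \subset \partial G$, hence so does the trace of $u|_{\Om}$.
\end{proof}

\noindent \textbf{Remark.} Although it is not used below, [Ch, Theorem 1.4] follows immediately. Take $x_0 = 0$, $\tau = 1/h > 0$, and $P = |x|^{\tau}\L_{W,q}|x|^{-\tau}$, with $W$ and $q$ extended to $G$. Given $w \in C^{\infty}_0(\Om)$, Lemma \ref{Carl} and the Hahn-Banach theorem produce $u$ as in Lemma \ref{energy}, with $f = \overline{w}$ and $\|u\| \lesssim h\|w\|$. Then $\|\chi u\|_{\tau} \lesssim \|w\|$ and $\|w\|^2 = \int_G \chi u\,Pw\,dx$. Hence
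\[
h\|w\|_{L^2(\Om)} \lesssim \|h^2Pw\|_{H^{-1}(G)},
\]
where the norm on the right is dual to the semiclassical norm $h\|\cdot\|_{\tau}$ on $H^1_0(G)$.

\section{Complex Geometrical Optics Solutions}

Fix a point $y$ and orthogonal unit vectors $\omega$ and $e$, such that $\Omb$ lies in the half space $\Pi = \{x : (x-y)\cdot e > 0\}$. Each $x \in \Pi$ can be written uniquely as
\[
x = y + s\omega + t\eta, \qquad s \in \R, \quad t > 0, \quad \eta \in \Sigma,
\]
where $\Sigma = \{\eta \in S^n : \eta \cdot \omega = 0, \ \eta \cdot e > 0\}$. Put
\[
z = s+it, \qquad \zeta = \grad z = \omega + i\eta, \qquad d\mu = t^{1-n}dx = ds\,dt\,d\eta.
\]
Then
\begin{equation}\label{zfacts}
|z| = |x-y|, \qquad \zeta \cdot \zeta = 0, \qquad \Delta z = \frac{i(n-1)}{t}, \qquad \zeta \cdot \grad = 2\dbar.
\end{equation}
Since $\mathrm{Im}\, z > 0$, the principal branch of $z^{\tau}$ is smooth on $\Pi$.

Regard a bounded Borel function $f$ with compact support in $\Pi$ as a function of $(z,\eta) \in \C \times \Sigma$, equal to zero for $t \leq 0$. Its Cauchy transform is
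\[
Tf(z,\eta) = \frac{1}{2\pi}\int_{\C} \frac{f(z-z',\eta)}{z'}\,ds'\,dt', \qquad z' = s' + it'.
\]
If $f$ is $C^2$, then so is $Tf$, and $2\dbar Tf = f$. If $f$ is Lipschitz in $z$, then $T(2\dbar f) = f$. In general,
\begin{equation}\label{Tdecay}
|Tf| \leq \frac{C\sup|f|}{1+|z|}, \qquad \lim_{|z| \to \infty} z\,Tf(z,\eta) = \frac{1}{2\pi}\int_{\C} f(z,\eta)\,ds\,dt,
\end{equation}
where $C$ depends only on a compact set containing the support of $f$.

\begin{prop}\label{CGO}
Let $W \in C^2_0(\Pi)$ be a vector field, let $q \in L^{\infty}(\Om)$, and let $E$ be a compact subset of $\partial \Om$ on which $\sigma (x-y)\cdot \nu < 0$. Suppose $\gamma$ is $C^2$ and satisfies $\zeta \cdot \grad \gamma = 0$ in a neighbourhood of $\Omb$, and set
\[
a = t^{\frac{1-n}{2}}\, \gamma\, e^{-iT(\zeta \cdot W)}.
\]
For $\sigma\tau$ large, there is a solution $u = z^{\tau}(a+r) \in H^1(\Om)$ of
\[
\L_{W,q}u = 0 \mbox{ in } \Om, \qquad u|_E = 0,
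\]
with $\|r\|_{L^2(\Om)} = O(|\tau|^{-\half})$ and $\|\grad r\|_{L^2(\Om)} = O(|\tau|)$.
\end{prop}

\begin{proof}
Translate so that $y = 0$. Apply Lemma \ref{enlarge} with a neighbourhood $N \subset \Pi$ on which $\zeta \cdot \grad \gamma = 0$, and extend $q$ by zero. By \eqref{zfacts} and the choice of $a$,
\[
z^{-\tau}\L_{W,q}(z^{\tau}a) = \L_{W,q}a - \frac{\tau}{z}\Big( 2\zeta \cdot (\grad + iW)a + (\Delta z)a \Big) = \L_{W,q}a
\]
on $G$. This is a bounded function which does not depend on $\tau$.

The transpose of $z^{-\tau}\L_{W,q}z^{\tau}$ is $P = z^{\tau}\L_{-W,q}z^{-\tau}$, to which both Lemma \ref{Carl} and Lemma \ref{energy} apply. For $w \in X$, Green's formula gives
\[
\int_G a\,Pw\,dx = \int_G (\L_{W,q}a)w\,dx - \int_{\Gamma} a\,\nd w\,dS.
\]
By \eqref{Carleq}, the right side has absolute value $\lesssim |\tau|^{-\half}\|Pw\|$. The Hahn-Banach theorem now provides $r \in L^2(G)$ with $\|r\| \lesssim |\tau|^{-\half}$ and
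\[
\int_G (a+r)Pw\,dx = 0 \qquad \mbox{for all } w \in X.
\]
Taking $w \in C^{\infty}_0(\Om)$ shows that $u = z^{\tau}(a+r)$ solves the equation in $\Om$. By Lemma \ref{energy} with $f = 0$, the function $a+r$ lies in $H^1(\Om)$, vanishes on $E$, and satisfies $\|\grad(a+r)\|_{L^2(\Om)} \lesssim |\tau|$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

Take $\sigma = 1$ for Theorem \ref{main1} and $\sigma = -1$ for Theorem \ref{main2}. We may assume that $U$ is open. Choose a compact neighbourhood $E'$ of $\partial \Om \setminus U$ in $\partial \Om$, small enough that
\begin{equation}\label{signs}
\sigma(x-y)\cdot \nu < 0 \mbox{ on } E, \qquad \sigma(x-y)\cdot \nu > 0 \mbox{ on } E'
\end{equation}
for $y = x_0$. By compactness, \eqref{signs} persists for $y$ near $x_0$.

Let $\mathcal{D}$ be the set of $\omega \in S^n$ for which the line $x_0 + \R\omega$ misses the convex hull $K$. It is open, nonempty, and symmetric under $\omega \mapsto -\omega$. For each $\omega \in \mathcal{D}$, convexity gives a unit vector $e \perp \omega$ with $(x-x_0)\cdot e > 0$ on $K$, and we use the same $e$ for $\omega$ and $-\omega$. We will use the coordinates of section 4 with
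\begin{equation}\label{choices}
\omega \in \mathcal{D}, \qquad y = x_0 - \kappa e, \qquad |\kappa| \mbox{ small},
\end{equation}
so that $K \subset \Pi$ and \eqref{signs} holds. Finally, let $A$ be the vector field equal to $W_2 - W_1$ on $\Omb$ and to zero elsewhere.

\begin{lemma}\label{identity}
Let $\gamma$ be as in Proposition \ref{CGO}. For every $V \in C^2_0(\Pi)$ which agrees with $A$ on $\Omb$,
\begin{equation}\label{Wid}
\int_{\Om} (\zeta \cdot V)\,\gamma\, e^{-iT(\zeta \cdot V)}\,d\mu = 0.
\end{equation}
If $W_1 = W_2$, then also
\begin{equation}\label{qid}
\int_{\Om} (q_2-q_1)\,\gamma\,d\mu = 0.
\end{equation}
\end{lemma}

\begin{proof}
Extend $W_1$ to an element of $C^2_0(\Pi)$, and extend $W_2$ as $W_1 + V$. Proposition \ref{CGO}, used once with each sign, gives $u = z^{\tau}(a_2+r_2)$ and $v = z^{-\tau}(a_1+r_1)$ with
\[
\L_{W_2,q_2}u = 0, \quad u|_E = 0, \qquad \L_{-W_1,q_1}v = 0, \quad v|_{E'} = 0.
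\]
We use the factor $\gamma$ in $a_2$ and the factor $1$ in $a_1$, so that
\[
a_1a_2\,dx = \gamma\, e^{-iT(\zeta \cdot V)}\,d\mu.
\]
The trace $g$ of $u$ is supported in $\overline{\partial \Om \setminus E}$, and the trace of $v$ has compact support in $U$. Let $u_1$ solve $\L_{W_1,q_1}u_1 = 0$ with trace $g$, and write
\[
\mathcal{B}_j(u,v) = \int_{\Om} \big( (\grad u + iW_ju)\cdot(\grad v - iW_jv) + q_juv \big)\,dx.
\]
Then
\[
\mathcal{B}_2(u,v) = \langle \Lambda_{W_2,q_2}g, v\rangle = \langle \Lambda_{W_1,q_1}g, v\rangle = \mathcal{B}_1(u_1,v) = \mathcal{B}_1(u,v).
\]
The last equality holds because $u_1 - u \in H^1_0(\Om)$ and $\L_{-W_1,q_1}v = 0$. In other words,
\begin{equation}\label{bilinear}
\int_{\Om} \Big( iA\cdot(u\grad v - v\grad u) + (W_2\cdot W_2 - W_1\cdot W_1 + q_2 - q_1)uv \Big)\,dx = 0.
\end{equation}

Put $\alpha_j = a_j + r_j$. Then $uv = \alpha_1\alpha_2$, and
\[
u\grad v - v\grad u = -2\tau z^{-1}\alpha_1\alpha_2\,\zeta + \alpha_2\grad \alpha_1 - \alpha_1\grad \alpha_2.
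\]
As $|\tau| \to \infty$, we have $\alpha_j \to a_j$ in $L^2(\Om)$. The fields $\tau^{-1}\grad \alpha_j$ are bounded in $L^2(\Om)$ and tend to zero as distributions, so they tend to zero weakly in $L^2(\Om)$. Dividing \eqref{bilinear} by $\tau$ and passing to the limit therefore gives
\[
\int_{\Om} (\zeta \cdot A)\,z^{-1}a_1a_2\,dx = 0.
\]
Replacing $\gamma$ by $z\gamma$ yields \eqref{Wid}. If $W_1 = W_2$, take $V = 0$ and pass to the limit in \eqref{bilinear} itself to get \eqref{qid}.
\end{proof}

The next lemma will remove the exponential from \eqref{Wid}, and later it will also fix the gauge on the boundary.

\begin{lemma}\label{outside}
The function $\Phi = -iT(\zeta \cdot A)$ satisfies $e^{\Phi} = 1$ almost everywhere in $\Pi \setminus \Omb$.
\end{lemma}

\begin{proof}
Fix an extension $V$ as in Lemma \ref{identity}. Multiplying it by cutoffs which shrink to $\Omb$, we get extensions $V_k \in C^2_0(\Pi)$ with $|V_k| \leq |V|$ and $V_k \to A$ pointwise. The functions $\Phi_k = -iT(\zeta \cdot V_k)$ are uniformly bounded by \eqref{Tdecay}, and they converge pointwise to $\Phi$.

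Let $\psi \in C^{\infty}_0(\Pi \setminus \Omb)$. Then $\gamma = T\psi$ satisfies $\zeta \cdot \grad \gamma = 0$ near $\Omb$, and
\[
2\dbar\big( (e^{\Phi_k}-1)\gamma \big) = (e^{\Phi_k}-1)\psi - i(\zeta \cdot V_k)\gamma e^{\Phi_k}.
\]
The right side has compact support in $\Pi$. For fixed $\eta$ we have $(e^{\Phi_k}-1)\gamma = O(|z|^{-2})$ by \eqref{Tdecay}, so by Stokes' theorem the left side has integral zero over $\C$. Integrating in $\eta$ and using \eqref{Wid} for $V_k$, we obtain
\[
\int_{\Pi} (e^{\Phi_k}-1)\psi\,d\mu = i\int_{\Pi \setminus \Omb} (\zeta \cdot V_k)\gamma e^{\Phi_k}\,d\mu.
\]
The right side tends to zero by dominated convergence. Hence $\int_{\Pi}(e^{\Phi}-1)\psi\,d\mu = 0$ for every $\psi$.
\end{proof}

We need one more lemma, in which the hat denotes the Fourier transform on $\RnI$.

\begin{lemma}\label{moments}
Let $f \in L^{\infty}(\Om)$ be extended by zero, and fix $\omega \in \mathcal{D}$. Suppose that
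\[
\int_{\Om} f\,b(\eta)\,d\mu = 0
\]
for all $b \in C^{\infty}(\Sigma)$ and all $y$ as in \eqref{choices}. Then $\hat{f}(\xi) = 0$ for all $\xi \perp \omega$.
\end{lemma}

\begin{proof}
Use Cartesian coordinates $(s,x',x_n) \in \R \times \R^{n-1} \times \R$ centred at $x_0$, in which $\omega$ and $e$ are the first and last basis vectors. Then $t\eta = (0,x',x_n+\kappa)$, and $x_n > 0$ on $\Omb$. For a multi-index $\alpha$, the choice $b(\eta) = (\eta')^{\alpha}\eta_n^{1-n-|\alpha|}$ gives
\[
\int_{\Om} f\,(x')^{\alpha}(x_n+\kappa)^{1-n-|\alpha|}\,dx = 0.
\]
The last exponent is negative, since $n \geq 2$. So differentiating $k$ times in $\kappa$ at $\kappa = 0$ shows that
\[
\int_{\Om} f\,x_n^{1-n}\left( \frac{x'}{x_n} \right)^{\alpha}\left( \frac{1}{x_n} \right)^k dx = 0 \qquad \mbox{for all } \alpha \mbox{ and all } k \geq 0.
\]
The functions $x'/x_n$ and $1/x_n$ determine $(x',x_n)$. By the Stone-Weierstrass theorem, $f$ is therefore orthogonal to every continuous function of $(x',x_n)$. This includes $e^{-ix\cdot \xi}$ for $\xi \perp \omega$.
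\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We begin with the magnetic field. By \eqref{Tdecay}, $|\Phi| < 2\pi$ for large $|z|$. Lemma \ref{outside} then shows that $\Phi = 0$ at almost every point of $\Pi$ with $|z|$ large. By the limit formula in \eqref{Tdecay}, $\int_{\C} \zeta \cdot A\,ds\,dt = 0$ for almost every $\eta$. Hence
\[
\int_{\Om} (\omega + i\eta)\cdot A\; b(\eta)\,d\mu = 0 \qquad \mbox{for all } b \in C^{\infty}(\Sigma).
\]
Replacing $\omega$ by $-\omega$ does not change $\eta$ or $d\mu$. Subtracting the two identities, we see that Lemma \ref{moments} applies to $f = \omega \cdot A$. Thus
\[
\omega \cdot \hat{A}(\xi) = 0 \qquad \mbox{whenever } \omega \in \mathcal{D} \mbox{ and } \xi \perp \omega.
\]
The set $\mathcal{C} = \{\xi \neq 0 : \mathcal{D} \cap \xi^{\perp} \neq \emptyset\}$ is open and nonempty. For $\xi \in \mathcal{C}$, the set $\mathcal{D} \cap \xi^{\perp}$ is open in the unit sphere of $\xi^{\perp}$, so it spans $\xi^{\perp}$. It follows that $\xi \wedge \hat{A}(\xi) = 0$ on $\mathcal{C}$. Since $A$ has compact support, $\hat{A}$ is analytic, and so $\xi \wedge \hat{A}(\xi) = 0$ everywhere. Therefore $dA = 0$ as a distribution on all of $\RnI$. In particular, $dW_1 = dW_2$ in $\Om$.

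Next we fix the gauge. By the Poincar\'{e} lemma on $\RnI$, we have $A = \grad \Psi$, and $\Psi$ is Lipschitz because $A$ is bounded. It is constant on the connected set $\RnI \setminus K$, and we normalize it to be zero there. Then $\Psi$ has compact support in $\Pi$, and $\zeta \cdot A = 2\dbar \Psi$ almost everywhere, so $\Phi = -i\Psi$ almost everywhere in $\Pi$. By Lemma \ref{outside} and continuity, $e^{i\Psi} = 1$ on $\Pi \setminus \Omb$, and hence on $\partial \Om$. The restriction of $\Psi$ to $\Omb$ is $C^3$, and
\[
\L_{W_2,q_2} = e^{-i\Psi}\L_{W_1,q_2}\,e^{i\Psi} \quad \mbox{in } \Om.
\]
Thus $0$ is not a Dirichlet eigenvalue of $\L_{W_1,q_2}$, and $\Lambda_{W_1,q_2} = \Lambda_{W_2,q_2}$. We may therefore replace $W_2$ by $W_1$ in the hypotheses of the theorems.

Now \eqref{qid} holds with $\gamma = b(\eta)$. By Lemma \ref{moments}, the Fourier transform of $q_2 - q_1$, extended by zero, vanishes on $\mathcal{C}$. It is analytic, so it vanishes identically, and $q_1 = q_2$.
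\end{proof}

\section{References}

\begin{enumerate}

\item[$\lbrack$Bh$\rbrack$]
Bhattacharyya, S. An inverse problem for the magnetic Schr\"{o}dinger operator on Riemannian manifolds from partial boundary data. \textit{Inverse Probl. Imaging} 12(3) (2018). arXiv:1810.03797.

\item[$\lbrack$BU$\rbrack$]
Bukhgeim, A.L. and Uhlmann, G. Recovering a potential from partial Cauchy data. \textit{Comm. PDE} 27, 653-668 (2002).

\item[$\lbrack$Ch$\rbrack$]
Chung, F.J. A partial data result for the magnetic Schr\"{o}dinger inverse problem. \textit{Anal. PDE} 7, 117-157 (2014). Theorem numbers refer to arXiv:1111.6658.

\item[$\lbrack$DKSU$\rbrack$]
Dos Santos Ferreira, D., Kenig, C.E., Sj\"{o}strand, J., and Uhlmann, G. Determining a magnetic Schr\"{o}dinger operator from partial Cauchy data. \textit{Comm. Math. Phys.} 271, 467-488 (2007).

\item[$\lbrack$ER$\rbrack$]
Eskin, G. and Ralston, J. Inverse scattering problem for the Schr\"{o}dinger equation with magnetic potential at a fixed energy. \textit{Comm. Math. Phys.} 173, 199-224 (1995).

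\item[$\lbrack$HSSW$\rbrack$]
Hamaker, C., Smith, K.T., Solmon, D.C., and Wagner, S.L. The divergent beam X-ray transform. \textit{Rocky Mountain J. Math.} 10, 253-283 (1980).

\item[$\lbrack$IM$\rbrack$]
Ilmavirta, J. and M\"{o}nkk\"{o}nen, K. Unique continuation of the normal operator of the X-ray transform and applications in geophysics. \textit{Inverse Problems} 36, 045014 (2020).

\item[$\lbrack$KS$\rbrack$]
Kenig, C.E. and Salo, M. The Calder\'{o}n problem with partial data on manifolds and applications. \textit{Anal. PDE} 6, 2003-2048 (2013).

\item[$\lbrack$KSU$\rbrack$]
Kenig, C.E., Sj\"{o}strand, J., and Uhlmann, G. The Calder\'{o}n problem with partial data. \textit{Ann. of Math.} 165, 567-591 (2007).

\item[$\lbrack$KU$\rbrack$]
Krupchyk, K. and Uhlmann, G. Uniqueness in an inverse boundary problem for a magnetic Schr\"{o}dinger operator with a bounded magnetic potential. \textit{Comm. Math. Phys.} 327, 993-1009 (2014).

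\item[$\lbrack$NSuU$\rbrack$]
Nakamura, G., Sun, Z., and Uhlmann, G. Global identifiability for an inverse problem for the Schr\"{o}dinger equation in a magnetic field. \textit{Math. Ann.} 303, 377-388 (1995).

\item[$\lbrack$O$\rbrack$]
OpenAI. Determination of a metric and a unitary connection from one boundary patch. Preprint, github.com/openai/math (2026).

\item[$\lbrack$Sa$\rbrack$]
Salo, M. Semiclassical pseudodifferential calculus and the reconstruction of a magnetic field. \textit{Comm. PDE} 31, 1639-1666 (2006).

\item[$\lbrack$Su$\rbrack$]
Sun, Z. An inverse boundary value problem for Schr\"{o}dinger operators with vector potentials. \textit{Trans. Amer. Math. Soc.} 338, 953-969 (1993).

\item[$\lbrack$ZY$\rbrack$]
Zhao, X. and Yuan, G. Stability estimates for the magnetic Schr\"{o}dinger equation with partial data. Preprint, arXiv:2612.08549 (2026).

\end{enumerate}

\end{document}
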